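\documentclass[12pt,leqno]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\con}{\wedge}
\newcommand{\dis}{\vee}
\newcommand{\imp}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\vp}{\varphi}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Le}{\mathbf{L}}
\newcommand{\Lc}{\mathbf{L}_c}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\val}[1]{\|#1\|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\sloppy

\title{The complexity of first-order G\"odel logics and of superintuitionistic logics of linear Kripke frames}
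\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate in the arithmetical and analytical hierarchies every first-order G\"odel logic and the superintuitionistic predicate logic of every countable linear Kripke frame, with expanding or constant domains. Exactly five cases occur: the logic is $\Sigma^0_1$-complete, $\Pi^0_2$-complete, $\Pi^1_1$-complete, in $\Delta^1_2$ and hard for both $\Sigma^1_1$ and $\Pi^1_1$, or $\Pi^1_2$-complete. The last three cases are told apart by comparing a Cantor--Bendixson rank with the ordinals $\ck$ and $\delta^1_2$. Their lower bounds hold with two individual variables and one monadic predicate letter, or two such letters if domains are constant. In particular, the logic of $\langle\nat,\le\rangle$ is $\Pi^1_1$-complete with two variables and one monadic letter. For each of these logics, other than the finite-valued ones, we also find all decidable fragments defined by a signature and a number of variables.
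\end{abstract}

\section{Introduction}

How hard can the predicate logic of a linear Kripke frame be? In the propositional intuitionistic language, all infinite linear frames have the same logic. With quantifiers, the logic of $\langle\rat,\le\rangle$ is the finitely axiomatizable logic $\mathbf{QLC}$~\cite{Corsi92}, whereas that of $\langle\nat,\le\rangle$ is not arithmetical. One would like to read the complexity of the logic off the frame, and to know how much of the language is needed to attain it.

The first of these problems has been studied mainly for constant domains, where the logics of countable linear frames are exactly the first-order G\"odel logics~\cite{BP07}. These are the logics whose truth values form a closed subset of $[0,1]$. Baaz, Preining and Zach~\cite{BPZ07} found which of them are recursively enumerable. For the rest, the complexity has been determined in special cases. H\'ajek~\cite{Hajek05} proved that the intersection of the finite-valued G\"odel logics is $\Pi^0_2$-complete and that the constant-domain logic of $\langle\nat,\le\rangle$ is not arithmetical. Aguilera, Byd\v{z}ovsk\'y and Fern\'andez-Duque showed the latter to be $\Pi^1_1$-complete~\cite{ABF22a} and went on to treat sets of truth values without infinite ascending sequences, which correspond to ordinals~\cite{ABF22b}. Skvortsov~\cite{Skv06} proved $\Pi^1_1$-hardness for the classes of all well-ordered and all dually well-ordered frames. Beckmann, Goldstern and Preining~\cite{BGP08} showed that there are only countably many G\"odel logics, but we know of no earlier upper bound covering all of them.

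The second problem was put forward by Rybakov and Shkatov~\cite{RSh21}, who proposed to look for minimal fragments that are as hard as the full logics. They proved that the modal logic of $\langle\nat,\le\rangle$ is $\Pi^1_1$-hard with two variables, one monadic letter and one proposition letter. They asked whether something similar holds for the superintuitionistic logic of this frame, where their method fails because valuations are hereditary. Rybakov~\cite{Ryb25a} has since shown that the two-variable fragment of $\mathbf{QLC}$ is undecidable and that the two-variable fragment of the logic of $\langle\nat,\le\rangle$ is both $\Sigma^0_1$-hard and $\Pi^0_1$-hard; he uses a binary letter and infinitely many monadic ones. The known superintuitionistic results for two variables and a single monadic letter~\cite{RSh19,Ryb25b} depend on branching frames. Monadic fragments of G\"odel logics, with no restriction to two variables, were studied in~\cite{BCF07}.

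We address both problems for all countable linear frames and all G\"odel logics. To a closed set $V$ of truth values we assign a rank $\rho$. If $V$ is countable, $\rho$ is the supremum of the Cantor--Bendixson ranks of its points other than $1$. If $V$ is uncountable, $\rho$ is the rank of $0$, which may be $\infty$. For infinite $V$, our main result (Theorem~\ref{thr:main}) is as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Truth values & Full logic & Minimal fragment\\
\hline
uncountable, $\rho\in\{0,\infty\}$ & $\Sigma^0_1$-complete & the same\\
countable, $\rho=0$ & $\Pi^0_2$-complete & $\Pi^0_1$-complete\\
$0<\rho<\ck$ & $\Pi^1_1$-complete & the same\\
$\ck\le\rho<\delta^1_2$ & in $\Delta^1_2$; $\Sigma^1_1$- and $\Pi^1_1$-hard & the same\\
$\delta^1_2\le\rho<\infty$ & $\Pi^1_2$-complete & the same\\
\hline
\end{tabular}
\end{center}
The minimal fragment has two variables and one monadic letter if domains expand, and two variables and two monadic letters if they are constant. Removing a variable or a monadic letter makes it decidable (Theorem~\ref{thr:fragments}). For the full logics, the first two rows are known~\cite{BPZ07,Hajek05}, and the remaining rows overlap with~\cite{ABF22a,ABF22b} in the case of ordinals with constant domains.

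The lower bounds rest on the observation that, with one monadic letter $P$, an individual carries two pieces of information: the moment when it appears and the moment when $P$ becomes true of it. We use the second as an address and the first as the datum stored at that address. The difficulty with upper bounds is that a set of truth values need not be definable in any sense, so a direct count of quantifiers gives only a bound relative to an arbitrary real. We remove this parameter by combining the well-quasi-ordering theorem of~\cite{BGP08} with effective descriptive set theory.

Section~\ref{sec:prelim} fixes the semantics. Section~\ref{sec:nat} gives the basic reduction and proves $\Pi^1_1$-hardness, and Section~\ref{sec:high} obtains the higher lower bounds. Section~\ref{sec:upper} proves the upper bounds and the classification. Section~\ref{sec:dec} deals with decidable fragments. Consequences are collected in Section~\ref{sec:rest} and open questions in Section~\ref{sec:discussion}.

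\section{Preliminaries}
\label{sec:prelim}

Formulas are built from predicate letters of arbitrary arity using $\bot$, $\con$, $\dis$, $\imp$, $\forall$ and $\exists$; the symbols $\neg$ and $\lra$ are abbreviations. There is no equality and there are no function symbols. A formula is {\em positive\/} if it does not contain $\bot$. Logics are regarded as sets of sentences, and hardness refers to many-one reductions.

A {\em chain\/} is a non-empty linear order. An {\em interval\/} is a set $[a,b]$ with $a\le b$, and a {\em jump\/} is a pair of adjacent elements. A chain is {\em scattered\/} if it contains no copy of $\rat$, and {\em complete\/} if all its subsets have infima and suprema, that is, if it is compact in the order topology. A countable complete chain is scattered, so it has a jump in every interval with more than one point.

A {\em G\"odel set\/} is a closed set $V\subseteq[0,1]$ containing $0$ and $1$. For $u,v\in V$, put $u\imp v=1$ if $u\le v$, and $u\imp v=v$ otherwise. Thus $u\lra v$ is $1$ if $u=v$ and $\min(u,v)$ otherwise. A {\em $V$-model\/} consists of a non-empty set $D$ of individuals, an {\em existence function\/} $E\colon D\to V$, and a function $D^n\to V$ for each $n$-ary letter. The value $\val{\vp}$ of a sentence with parameters from $D$ is computed by reading $\bot$, $\con$, $\dis$ as $0$, $\min$, $\max$, reading $\imp$ as above, and putting
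\[
\val{\forall x\,\vp}=\inf_{a\in D}\big(E(a)\imp\val{\vp(a)}\big),\qquad
\val{\exists x\,\vp}=\sup_{a\in D}\min\big(E(a),\val{\vp(a)}\big).
\]
The model {\em refutes\/} $\vp$ if $\val{\vp}<\sup E$. It has a {\em constant domain\/} if $E$ is identically $1$. Let $\Le(V)$ be the set of sentences refuted in no $V$-model, and $\Lc(V)$ the set of those refuted in no $V$-model with a constant domain. The logics $\Lc(V)$ are the {\em first-order G\"odel logics}. If $\vp^E$ is the relativization of $\vp$ to a fresh monadic letter $E$, then clearly (cf.~\cite{Iemhoff05})
\begin{equation}
\label{eq:rel}
\vp\in\Le(V)\iff\big(\exists x\,E(x)\imp\vp^E\big)\in\Lc(V).
\end{equation}

This semantics covers the Kripke semantics~\cite{GShS} over every countable chain $W$. Give the worlds positive weights with sum $1$ and identify each upward closed subset of $W$ with its total weight. These numbers form a G\"odel set $V_W$. Read $E(a)$ as the set of worlds where $a$ exists, and the value of an atom as the set of worlds where it is true. By induction on $\vp$, a world at which the parameters of $\vp$ exist forces $\vp$ exactly when it belongs to $\val{\vp}$. A Kripke model on a rooted final segment of $W$ extends to $W$ by repeating its root. Hence $\Le(V_W)$ and $\Lc(V_W)$ are the superintuitionistic logics of $W$ with, respectively, expanding and constant domains. We denote them by $\Le(W)$ and $\Lc(W)$.

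The {\em rank\/} $\rk_X(v)$ of a point $v$ of a compact space $X$ is the greatest ordinal $\gamma$ such that $v$ belongs to the $\gamma$th Cantor--Bendixson derivative of $X$; it is $\infty$ if $v$ belongs to all of them. In a G\"odel set, a point of rank greater than $\gamma$ is a limit of other points of rank at least $\gamma$. A point of rank $\gamma<\infty$ has a countable neighbourhood whose other points have smaller ranks.

It costs nothing to treat classes along with single sets. A {\em family\/} is a non-empty class $\V$ of G\"odel sets which are either all countable, in which case $\V$ is {\em thin}, or all uncountable, in which case it is {\em thick}. Its logics $\Le(\V)$ and $\Lc(\V)$ are the intersections of the logics of its members. It is {\em bounded\/} if the sizes of its members have a finite bound. Put
\[
\rho(\V)=\begin{cases}
\sup\{\rk_V(v):V\in\V,\ v\in V,\ v<1\}&\text{if $\V$ is thin;}\\
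\sup\{\rk_V(0):V\in\V\}&\text{if $\V$ is thick.}
\end{cases}
\]
We write $\rho$ for $\rho(\V)$. Either $\rho\le\omega_1$ or $\rho=\infty$, and the latter holds only if $\V$ is thick and $\rk_V(0)=\infty$ for some $V\in\V$. The {\em minimal fragment\/} of $\Le(\V)$ is its fragment with two variables and one monadic letter. That of $\Lc(\V)$ has two variables and two monadic letters. By~\eqref{eq:rel}, both for the full logics and for the minimal fragments, it suffices to prove lower bounds for $\Le(\V)$ and upper bounds for $\Lc(\V)$.

As usual, $\ck$ and $\delta^1_2$ are the suprema of the order types of, respectively, the recursive and the $\Delta^1_2$ well-orders on $\nat$. Both are countable limit ordinals, and neither supremum is attained. We use standard facts of effective descriptive set theory~\cite{Mos09}, among them the following.
\begin{itemize}
\item {\em Normal form.} Every $\Sigma^1_2$ subset of $\nat$ has the form $\{n:{\prec_{n,z}}\text{ is a well-order for some }z\in2^\nat\}$, where the $\prec_{n,z}$ are linear orders on $\nat$, uniformly recursive in $n$ and $z$. For a $\Pi^1_1$ set they can be taken independent of $z$.
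\item {\em Basis theorem.} Every non-empty $\Sigma^1_2$ subset of $2^\nat$ has a $\Delta^1_2$ member. Moreover, $\Sigma^1_2(z)=\Sigma^1_2$ whenever $z$ is $\Delta^1_2$.
\end{itemize}

\section{Logics of positive rank}
\label{sec:nat}

In this section we prove that the minimal fragment of $\Le(\V)$ is $\Pi^1_1$-hard whenever $0<\rho<\infty$. This applies to $\langle\nat,\le\rangle$, since $V_\nat$ consists of $0$ and a sequence decreasing to $0$. We first encode a tiling problem in an auxiliary classical language, and then translate that language into the minimal fragment.

\subsection{Reduction from a tiling problem}

A {\em functional sentence\/} is a classical sentence with two variables $x,y$, unary function symbols, equality and a symbol $\le$. Its {\em models\/} are, by convention, linearly ordered by $\le$. We allow monadic letters as abbreviations: $X(t)$ stands for $f_Xt=t$, with $f_X$ a fresh function symbol. On an infinite domain, every subset is defined in this way by a finite-to-one function.

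Say that a function $f$ {\em leaves\/} a set $X$ if for every $a$ there is $n\ge0$ with $f^n(a)\notin X$. We express this by making any failure produce a dense order, an idea used in~\cite{BPZ07} to prove non-axiomatizability. With a fresh letter $J$ and fresh function symbols $e,c,l,r,d_0,d_1$, let $\tau(X,f)$ be the conjunction of
\begin{align*}
&\forall x\,\big(X(x)\imp J(ex)\con cex=x\big);\\
&\forall x\,\big(J(x)\imp lx<rx\big);\\
&\forall x\,\big(J(x)\con X(cx)\imp\textstyle\bigwedge_{i<2}(J(d_ix)\con cd_ix=fcx)\big);\\
&\forall x\,\big(J(x)\con X(cx)\imp ld_0x=lx\con rd_0x=ld_1x\con rd_1x=rx\big).
\end{align*}
An element $x$ of $J$ carries an interval $[lx,rx]$ and a pointer $cx$. While the pointer stays in $X$, the interval splits in two and the pointer advances along $f$.

\begin{lemma}
\label{lem:leave}
In every scattered model of $\tau(X,f)$, the function $f$ leaves $X$. Conversely, a countably infinite ordered structure in which $f$ leaves $X$ expands to a model of $\tau(X,f)$. If, for every $b$, only finitely many pairs $(a,n)$ satisfy $f^n(a)=b$, then the new functions can be chosen finite-to-one.
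\end{lemma}

\begin{proof}
If $f^n(a)\in X$ for all $n$, then the interval carried by $ea$ is split forever. The endpoints of the pieces are ordered like the dyadic rationals of $[0,1]$, so the model is not scattered.

Conversely, for $a\in X$ let $n_a$ be least with $f^{n_a}(a)\notin X$. Identify the pairs $(a,w)$, where $a\in X$ and $w$ is a binary word of length at most $n_a$, with distinct elements of the structure, and let these form $J$. With $\lambda$ the empty word, put $ea=(a,\lambda)$, $c(a,w)=f^{|w|}(a)$ and, for $|w|<n_a$, $d_i(a,w)=(a,wi)$. Choose pairwise disjoint sets $F_a$ of $2^{n_a}+1$ elements each. Let $l(a,w)$ and $r(a,w)$ be the endpoints of the piece indexed by $w$ in the repeated bisection of $F_a$. Where a new function has not been defined, let it be the identity. This is a model of $\tau(X,f)$. All new functions other than $c$ are finite-to-one, and so is $c$ under the additional assumption.
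\end{proof}

The following problem is $\Sigma^1_1$-complete~\cite[Theorem~6.4]{Harel86}: given square tile types $t_0,\dots,t_s$ with coloured edges, is there a tiling of $\nat\times\nat$, with matching colours on adjacent edges, that uses $t_0$ infinitely often in the leftmost column? Call such a tiling {\em recurrent}.

\begin{lemma}
\label{lem:tiling}
From a list of tile types one can compute a functional sentence $\theta$ with the following properties. If $\theta$ has a scattered model, then there is a recurrent tiling. If there is a recurrent tiling, then $\theta$ has models of order types $\omega$ and $\omega^*$ whose functions are finite-to-one.
\end{lemma}

\begin{proof}
Let $\theta$ say that every element $x$ satisfies exactly one of the letters $T_0,\dots,T_s$, which name the tile types; that the type of $x$ matches that of $f_1x$ horizontally and that of $f_2x$ vertically; and that
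\begin{align*}
&\forall x\,(f_1f_2x=f_2f_1x)\con\exists x\,Z(x)\con\forall x\,(Z(x)\imp Z(f_2x))\\
&\qquad\con\forall x\,\big(X(x)\lra Z(x)\con\neg T_0(x)\big)\con\tau(X,f_2).
\end{align*}
In a model, take $o\in Z$ and place at $(n,m)$ the tile of $f_1^nf_2^m(o)$. This is a tiling. If the model is scattered, then $f_2$ leaves $X$, so the tiling is recurrent.

Conversely, take a recurrent tiling and order $\nat\times\nat$ in type $\omega$ or $\omega^*$. Let $f_1,f_2$ be the two successor functions and $Z$ the leftmost column, and apply Lemma~\ref{lem:leave}.
\end{proof}

\subsection{Elimination of function symbols}
\label{sec:functions}

Fix an arbitrary functional sentence $\theta$. Let $\Theta$ consist of the empty word $\lambda$, the function symbols of $\theta$, and all words $t$ such that $tx$ or $ty$ is a subterm of $\theta$. Introduce a symbol $Q_t$ for each $t\in\Theta$.

A {\em comparison structure\/} is a non-empty set with functions $Q_t$, for $t\in\Theta$, into a common chain. {\em Comparison formulas\/} are built by classical $\neg$, $\con$, $\forall$ from the atoms $Q_t(u)\le Q_{t'}(v)$, where $u,v\in\{x,y\}$. An equality abbreviates two inequalities. Let $\sigma$ be the conjunction of $\theta$, with the terms $tu$ on the two sides of each atom replaced by $Q_t(u)$, and of the sentences
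\begin{align*}
&\forall x\forall y\,\big(Q_\lambda(x)=Q_\lambda(y)\imp Q_f(x)=Q_f(y)\big);\\
&\forall x\exists y\;Q_\lambda(y)=Q_f(x);\\
&\forall x\forall y\,\big(Q_\lambda(y)=Q_t(x)\imp Q_f(y)=Q_{ft}(x)\big),
\end{align*}
for all function symbols $f$ and all $t$ with $ft\in\Theta$.

\begin{lemma}
\label{lem:comparison}
A model of $\theta$ satisfies $\sigma$ when $Q_t(a)$ is read as $t(a)$. If a comparison structure satisfies $\sigma$, then the range of $Q_\lambda$, with the inherited order, carries a model of $\theta$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, put $f(Q_\lambda(a))=Q_f(a)$. By the first two displayed sentences, this defines a function from the range of $Q_\lambda$ to itself. By the third and induction on $t$, we have $t(Q_\lambda(a))=Q_t(a)$ for all $t\in\Theta$. Hence $\theta$ holds.
\end{proof}

We now regard the $Q_t$ as monadic letters and simulate comparison formulas by a negative translation. The role of falsity is played by a further monadic letter $G$, so that different individuals may use different truth values as falsity. Let $S$ be the formula $G(x)\lra G(y)$, and define
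\begin{align*}
\big(Q_t(u)\le Q_{t'}(v)\big)^*&=\big((Q_t(u)\imp Q_{t'}(v))\imp G(x)\big)\imp G(x);\\
(\neg\psi)^*&=\psi^*\imp G(x);\\
(\psi\con\chi)^*&=\psi^*\con\chi^*;\\
(\forall u\,\psi)^*&=\forall u\,(S\imp\psi^*);\\
A'_\theta&=\forall x\forall y\,\big(S\con\sigma^*\imp G(x)\big).
\end{align*}
Given a $V$-model and $q\in V$ with $q<1$, put
\[
D_q=\{a\in D:G(a)=q<E(a)\},\qquad V_q=(V\cap[0,q])\cup\{1\}.
\]
If $D_q\ne\varnothing$, restrict the $Q_t$ to $D_q$ and replace their values above $q$ by $1$. This gives a comparison structure $\mathfrak B_q$ with values in $V_q$. Call $q$ {\em good\/} if $D_q\ne\varnothing$ and $\mathfrak B_q\models\sigma$.

\begin{lemma}
\label{lem:good}
In every $V$-model, $\val{A'_\theta}$ is the infimum of the good values, where $\inf\varnothing=1$.
\end{lemma}

\begin{proof}
Write $\psi^*(a,b)$ for the value of $\psi^*$ at $x=a$, $y=b$. We show by induction on $\psi$ that
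\begin{itemize}
\item[(i)] $\psi^*(a,b)\ge\min(G(a),G(b))$ for all $a,b\in D$;
\item[(ii)] if $a,b\in D_q$, then $\psi^*(a,b)$ is $1$ if $\mathfrak B_q\models\psi(a,b)$, and is $q$ otherwise.
\end{itemize}
For atoms and negations, (i) holds because the value of an implication is at least that of its conclusion. As for (ii), the value $((v\imp v')\imp q)\imp q$ is $1$ if $v\le v'$ or $v'>q$, and is $q$ otherwise. This settles the atoms, and negation and conjunction are immediate.

Consider $\forall y\,\psi$; the case of $\forall x$ is symmetric. Its translation has the value
\[
\inf_{d\in D}\big(E(d)\imp(S(a,d)\imp\psi^*(a,d))\big).
\]
If $G(d)\ne G(a)$, then $S(a,d)=\min(G(a),G(d))$, and the term for $d$ is $1$ by (i). If $G(d)=G(a)$, the term is at least $G(a)$, and it is $1$ when $E(d)\le G(a)$. This proves (i). It also shows that for $a\in D_q$ only the terms with $d\in D_q$ matter. These equal $\psi^*(a,d)$, which proves (ii).

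In the same way, by (i), a pair $a,b$ contributes $1$ to the infimum defining $\val{A'_\theta}$ unless $a,b\in D_q$ for some $q$. In that case, by (ii), it contributes $q$ if $q$ is good and $1$ otherwise.
\end{proof}

\subsection{Elimination of monadic predicate letters}

List the letters of $A'_\theta$ as $R_1,\dots,R_m$, where $R_1=G$ and the others are the $Q_t$. With a single monadic letter $P$, define
\begin{align*}
N_0(x)&=P(x);\\
N_{j+1}(x)&=\forall y\,\big(P(y)\dis(P(y)\imp N_j(x))\big);\\
\beta_j(x)&=\exists y\,\big(P(y)\lra N_j(x)\big),
\end{align*}
and obtain $\beta_j(y)$ by interchanging $x$ and $y$. The $N_j$ have the shape of the familiar formulas bounding the height of a frame. In the models we build, $N_j(x)$ is the $j$th value of $P$ above $P(x)$, and $\beta_j(x)$ is the existence value of the individual with that value of $P$.

Let $A_\theta$ be the result of substituting $\beta_j$ for $R_j$ in $A'_\theta$. It is a positive sentence with two variables and the single letter $P$. Any $V$-model for $P$ becomes a model for $R_1,\dots,R_m$ if we put $R_j(a)=\val{\beta_j(a)}$. We use this to speak of its good values. By Lemma~\ref{lem:good}, their infimum is $\val{A_\theta}$. For a family $\V$, put
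\[
B_\theta=\begin{cases}A_\theta&\text{if $\V$ is thin;}\\ \neg\neg A_\theta&\text{if $\V$ is thick.}\end{cases}
\]

\begin{lemma}
\label{lem:sound}
If $A_\theta\notin\Le(\V)$, then $\theta$ has a model. If $\rho<\infty$ and $B_\theta\notin\Le(\V)$, then $\theta$ has a scattered model.
\end{lemma}

\begin{proof}
A $V$-model refuting $A_\theta$ has a good value $q$. By Lemma~\ref{lem:comparison}, $\theta$ then has a model on a subchain of $V_q$. If $\V$ is thin, $V_q$ is scattered. If $\V$ is thick and $\neg\neg A_\theta$ is refuted, then $\val{A_\theta}=0$, so every neighbourhood of $0$ contains a good value. As $\rk_V(0)<\infty$, we can choose a good $q$ for which $V_q$ is countable, and hence scattered.
\end{proof}

For the converse, let $\mathfrak A_k$ be models of $\theta$, where $k$ ranges over a non-empty set. A {\em placement\/} of them in $V$ consists of
\begin{itemize}
\item distinct {\em thresholds\/} $q_k\in V\setminus\{1\}$;
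\item strictly increasing maps $g_k$ from $\mathfrak A_k$ into $V\cap[0,q_k)$;
\item pairwise disjoint intervals $I_{k,a}$ of $V$, for $a\in\mathfrak A_k$, called {\em blocks}, each with at least $m+3$ points,
\end{itemize}
subject to two conditions: $I_{k,a}$ lies below $g_k(t(a))$ for every $t\in\Theta$, and no threshold belongs to a block or to the range of any $g_k$.

\begin{lemma}
\label{lem:placement}
For every placement in $V$ there is a $V$-model in which all thresholds are good. This model refutes $A_\theta$, and it refutes $\neg\neg A_\theta$ if the infimum of the thresholds is $0$.
\end{lemma}

\begin{proof}
The individuals are the triples $(k,a,i)$ with $a\in\mathfrak A_k$ and $0\le i\le m+1$. For given $k$ and $a$, choose $p_0<\dots<p_{m+2}$ in $I_{k,a}$ and put
\[
P(k,a,i)=p_i,\qquad
E(k,a,i)=\begin{cases}
1&\text{if $i=0$;}\\
q_k&\text{if $i=1$;}\\
g_k(t(a))&\text{if $2\le i\le m$ and $R_i=Q_t$;}\\
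p_{m+2}&\text{if $i=m+1$.}
\end{cases}
\]
Then $P$ is injective, and $P(d)<E(d)$ for every individual $d$.

Let $v=\val{N_j(d)}$. In the infimum defining $\val{N_{j+1}(d)}$, an individual $b$ contributes $1$ if $P(b)\le v$, and $P(b)$ otherwise. Since blocks are disjoint intervals, it follows that $\val{N_j(k,a,i)}=P(k,a,i+j)$ whenever $i+j\le m+1$. In the supremum defining $\val{\beta_j(k,a,i)}$, the individual $b=(k,a,i+j)$ contributes $E(b)$, and every other individual contributes at most $P(b)$. Therefore
\begin{equation}
\label{eq:lookup}
\val{\beta_j(k,a,i)}=E(k,a,i+j)\qquad\text{whenever }i+j\le m+1.
\end{equation}
In particular, $G(k,a,0)=q_k$ and $Q_t(k,a,0)=g_k(t(a))$.

We check that no individual $d=(k,a,i)$ with $i\ge1$ belongs to $D_q$ for a threshold $q$. If $i\le m$, then by~\eqref{eq:lookup} the value $G(d)$ lies in the range of $g_k$ or in a block, so it is not a threshold. Let $i=m+1$. We have $\val{N_1(d)}\ge P(d)$, so taking $y=d$ in $\beta_1(d)$ gives $G(d)\ge P(d)$. If $G(d)<E(d)$, then $G(d)\in I_{k,a}$, and again it is not a threshold.

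Thus $D_{q_k}$ consists of the triples $(k,a,0)$, and $\mathfrak B_{q_k}$ is a copy of the comparison structure given by $\mathfrak A_k$. So $q_k$ is good. The last claim follows from Lemma~\ref{lem:good}, as $\sup E=1$.
\end{proof}

\begin{theorem}
\label{thr:pi11}
If $0<\rho<\infty$, then the minimal fragment of\/ $\Le(\V)$ is $\Pi^1_1$-hard.
\end{theorem}

\begin{proof}
Let $\theta$ be as in Lemma~\ref{lem:tiling}. If $B_\theta\notin\Le(\V)$, then there is a recurrent tiling, by Lemma~\ref{lem:sound}. Conversely, suppose there is one. Since $\rho>0$, for some $V\in\V$ there is a strictly monotone sequence in $V\setminus\{1\}$ with a limit $v<1$, where $v=0$ if $\V$ is thick. We use the fact that a countably infinite partial order in which every element has finitely many predecessors extends to an order of type $\omega$.

Suppose the sequence decreases. Take copies $\mathfrak A_k$, for $k\in\nat$, of a model of type $\omega^*$, and regard the $q_k$, $g_k(a)$ and $I_{k,a}$ as objects still to be positioned. For each object, only finitely many others are required, directly or by transitivity, to lie above it. So we can list all objects in type $\omega$, each after those required to lie above it. Going through the list, assign to each point the next unused term of the sequence, and to each block the interval spanned by the next $m+3$ terms. This is a placement whose thresholds have infimum $v$.

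Suppose the sequence increases; then $\V$ is thin. Take one model of type $\omega$ with finite-to-one functions, and let $v$ be its threshold. As all $t\in\Theta$ denote finite-to-one functions, only finitely many objects are required to lie below any of the remaining ones. We position them along the sequence as before.

In both cases $B_\theta\notin\Le(\V)$, by Lemma~\ref{lem:placement}.
\end{proof}

The same translation gives undecidability regardless of the rank. Let $\mathcal G$ be the set of sentences $\forall x\,\psi$, where $\psi$ is quantifier-free and contains only unary function symbols and equality. Gurevich~\cite{Gur76} proved that $\mathcal G$ is a conservative reduction class (see also~\cite[Chapter~4]{BGG97}). In particular, its unsatisfiable members and its finitely satisfiable members form an effectively inseparable pair.

\begin{lemma}
\label{lem:insep}
Let $\V$ be unbounded and $\theta\in\mathcal G$. If $\theta$ is unsatisfiable, then $A_\theta\in\Le(\V)$. If $\theta$ has a finite model, then $A_\theta\notin\Le(\V)$. Hence the minimal fragment of\/ $\Le(\V)$ is undecidable; if it is in $\Sigma^0_1$ or in $\Pi^0_1$, it is complete for that class.
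\end{lemma}

\begin{proof}
The first claim is part of Lemma~\ref{lem:sound}. A finite model, ordered arbitrarily, has a placement in every sufficiently large $V$: put the blocks lowest, then the range of $g$, then the threshold. This gives the second claim. Finally, a set separating an effectively inseparable pair is not recursive, and if it is recursively enumerable, then it is creative and so $\Sigma^0_1$-complete~\cite{Rogers}. Apply this to $\{\theta\in\mathcal G:A_\theta\in\Le(\V)\}$ and to its complement.
\end{proof}

\section{Logics of high rank}
\label{sec:high}

To go beyond $\Pi^1_1$, we first show that over scattered chains functional sentences express every $\Sigma^1_1$ property.

\begin{lemma}
\label{lem:sigma11}
From an index of a $\Sigma^1_1$ set $\mathcal S$ of linear orders on $\nat$ one can compute a functional sentence $\theta$ such that every member of $\mathcal S$ expands to a model of $\theta$, and the order of every scattered model of $\theta$ is isomorphic to a member of $\mathcal S$.
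\end{lemma}

\begin{proof}
Addition and multiplication on $\nat$ are determined by their recursion equations. So we can compute a relational first-order sentence $\chi$ such that an order belongs to $\mathcal S$ exactly when $\nat$, with this order as $\le$ and with the usual successor relation, expands to a model of $\chi$. Let the variables of $\chi$ be among $v_1,\dots,v_k$, where $k$ also bounds the arities of its letters.

Take a letter $Z$ and function symbols $s$, $p$ and $s_i$, $\pi_i$, for $1\le i\le k$. Let $\theta_0$ say that exactly one element satisfies $Z$, that $X$ is the complement of $Z$, that $\tau(X,p)$ holds, and that
\begin{align*}
&\forall x\,\big(\neg Z(sx)\con psx=x\con(Z(x)\dis spx=x)\big);\\
&\textstyle\exists x\bigwedge_iZ(\pi_ix)\ \con\ \forall x\bigwedge_i\big(\pi_is_ix=s\pi_ix\con\bigwedge_{j\ne i}\pi_js_ix=\pi_jx\big).
\end{align*}
In a scattered model of $\theta_0$, iterating $p$ takes every element to the element $o$ of $Z$. Hence $n\mapsto s^n(o)$ is a bijection, by which we identify the domain with $\nat$. By the last line, every $k$-tuple has the form $(\pi_1a,\dots,\pi_ka)$.

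Translate each subformula $\psi$ of $\chi$ into a formula $\psi^\circ(x)$ about the tuple coded by $x$. The atoms $v_i=v_j$, $v_i\le v_j$ and ``$v_j$ succeeds $v_i$'' become $\pi_ix=\pi_jx$, $\pi_ix\le\pi_jx$ and $s\pi_ix=\pi_jx$. Boolean connectives are kept. For every other letter $R$ take a monadic letter $X_R$, and put
\begin{align*}
R(v_{i_1},\dots,v_{i_n})^\circ(x)&=\textstyle\exists y\,\big(X_R(y)\con\bigwedge_{j\le n}\pi_jy=\pi_{i_j}x\big);\\
(\exists v_i\,\psi)^\circ(x)&=\textstyle\exists y\,\big(\bigwedge_{j\ne i}\pi_jy=\pi_jx\con\psi^\circ(y)\big),
\end{align*}
where $\psi^\circ(y)$ is obtained by interchanging $x$ and $y$. Let $\theta=\theta_0\con\forall x\,\chi^\circ(x)$.

In a scattered model of $\theta$, interpret $R$ as $\{(\pi_1a,\dots,\pi_na):a\in X_R\}$. By induction, $\psi^\circ(a)$ holds exactly when $\psi$ holds of $(\pi_1a,\dots,\pi_ka)$. So $\chi$ holds and the order belongs to $\mathcal S$. Conversely, given a model of $\chi$ on $\nat$, let $(\pi_1,\dots,\pi_k)$ be a bijection from $\nat$ to $\nat^k$, define the other symbols as intended, and apply Lemma~\ref{lem:leave}.
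\end{proof}

Let $\prec$ be a linear order, possibly empty. A {\em $\prec$-splitting\/} of a chain assigns an interval $I_w$ to every sequence $w=(a_1,i_1,\dots,a_n,i_n)$ with $n\ge0$, $a_n\prec\dots\prec a_1$ and $i_1,\dots,i_n\in\{0,1\}$. It is required that $I_{wa0}$ lie below $I_{wa1}$ and that both be contained in $I_w$, whenever they are defined.

\begin{lemma}
\label{lem:splitting}
If a scattered chain has a $\prec$-splitting, then $\prec$ is a well-order. If $\prec$ is a well-order of type $\gamma$, and $u<v<u'$ are points of a G\"odel set $V$ with $\rk_V(v)>\gamma$, then $V$ has a $\prec$-splitting with $I_\lambda=[u,u']$.
\end{lemma}

\begin{proof}
An infinite descending sequence for $\prec$ gives a full binary tree of nested intervals with disjoint siblings, and hence a copy of $\rat$.

For the second claim, use induction on $\gamma$. Between $u$ and $u'$ there are points $u_1<\dots<u_6$ of rank at least $\gamma$. For each $a$, the restriction of $\prec$ to the predecessors of $a$ has type less than $\gamma$. It therefore has splittings starting with $[u_1,u_3]$ and with $[u_4,u_6]$. Use them for the sequences that begin with $(a,0)$ and $(a,1)$, respectively.
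\end{proof}

\begin{lemma}
\label{lem:wo}
Let $\prec_{n,z}$ be linear orders on $\nat$, uniformly recursive in $n$ and $z$. There is a computable sequence of functional sentences $\theta_n$ such that, for every family $\V$ with $\rho<\infty$,
\begin{itemize}
\item[\textup{(a)}] if $B_{\theta_n}\notin\Le(\V)$, then some $\prec_{n,z}$ is a well-order;
\item[\textup{(b)}] if some $\prec_{n,z}$ is a well-order of a type $\gamma$ with $\gamma+1<\rho$, then $B_{\theta_n}\notin\Le(\V)$.
\end{itemize}
\end{lemma}

\begin{proof}
The set of linear orders on $\nat$ that have a $\prec_{n,z}$-splitting for some $z$ is $\Sigma^1_1$, uniformly in $n$. Let $\theta_n$ be the sentence given for this set by Lemma~\ref{lem:sigma11}. Then (a) follows from Lemmas~\ref{lem:sound} and~\ref{lem:splitting}.

In (b), some $V\in\V$ has a point $v<1$ of rank greater than $\gamma+1$, with $v=0$ if $\V$ is thick. Take a strictly monotone sequence in $V\setminus\{1\}$ that converges to $v$ and consists of points of rank greater than $\gamma$. Cut it into consecutive groups of seven, and let $u_1<\dots<u_7$ be the $k$th group.

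By Lemma~\ref{lem:splitting}, the infinite interval $[u_4,u_6]$ has a $\prec_{n,z}$-splitting. So does any countably infinite subchain containing the endpoints of that splitting. Such a subchain carries a model $\mathfrak A_k$ of $\theta_n$. Let $g_k$ be its inclusion in $V$, and let $q_k=u_7$. The interval $[u_1,u_3]$ is infinite, since $u_2$ is a limit point. It thus contains a strictly monotone sequence, and so infinitely many disjoint intervals with at least $m+3$ points; use these as the blocks for $\mathfrak A_k$.

We obtain a placement whose thresholds converge to $v$, and Lemma~\ref{lem:placement} applies.
\end{proof}

\begin{theorem}
\label{thr:high}
The minimal fragment of\/ $\Le(\V)$ is $\Sigma^1_1$-hard if $\ck\le\rho<\infty$, and $\Pi^1_2$-hard if $\delta^1_2\le\rho<\infty$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:wo} to the normal form of a set $M\subseteq\nat$. If $M$ is $\Pi^1_1$, the well-orders witnessing membership in $M$ are recursive. If $M$ is $\Sigma^1_2$, they can be chosen $\Delta^1_2$, by the basis theorem. So, under the respective assumption on $\rho$, we have $n\in M$ exactly when $B_{\theta_n}\notin\Le(\V)$.
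\end{proof}

\section{Upper bounds}
\label{sec:upper}

\subsection{Countermodels over countable chains}

An {\em embedding\/} of chains is a strictly increasing map that preserves all existing infima and suprema of non-empty sets. Between complete chains, these are the strictly increasing continuous maps. Write $X\preccurlyeq Y$ if some embedding of $X$ into $Y$ preserves the least element.

We need the following fact from~\cite{BPZ07}: {\em if $C$ is a countable chain with endpoints and $Y\subseteq[0,1]$ is non-empty and perfect, then $C\preccurlyeq Y$.} Indeed, if $C$ has more than one point, filling each jump with a copy of $\rat$ embeds $C$ into a countable dense chain with endpoints. The latter is isomorphic to the chain formed by the endpoints of $Y$ and a countable dense set of two-sided limit points of $Y$, and the inclusion of this chain in $Y$ is an embedding.

Let $C$ be a countable chain with endpoints, and let $C^+$ be $C$ with a new greatest element $1$. Say that $C$ {\em refutes\/} $\vp$ if there is a model with a countable constant domain and with values in $C^+$ in which the infima and suprema needed to evaluate $\vp$ exist and $\val{\vp}<1$. An embedding of $C$ into $V$ that preserves $0$ and omits $1$ extends to an embedding of $C^+$ that preserves values of formulas. So it turns such a model into a $V$-model refuting $\vp$.

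To a family $\V$ with $\rho<\infty$ we assign a class $\K$ of countable complete chains. If $\V$ is thin, $X\in\K$ means that $X\preccurlyeq V\cap[0,w]$ for some $V\in\V$ and some $w<1$. If $\V$ is thick, choose for each $V\in\V$ a positive $\varepsilon_V\in V$ such that the space $V\cap[0,\varepsilon_V]$ is countable and has no point of rank above $\rk_V(0)$; when $0$ is isolated, let $\varepsilon_V$ be its successor. Then $X\in\K$ means that $X\preccurlyeq V\cap[0,\varepsilon_V]$ for some $V\in\V$.

In both cases, $\K$ is downward closed under $\preccurlyeq$. Continuous injections do not decrease ranks, so all points of members of $\K$ have rank at most $\rho$. Call a countable chain $C$ with endpoints {\em suitable\/} if one of the following holds:
\begin{itemize}
\item $\V$ is thin and $C\in\K$;
\item $\V$ is thick, $\rho<\infty$, and $[0,c]\in\K$ for some $c>0$ in $C$;
\item $\rho=\infty$.
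\end{itemize}
The next lemma uses the cut-off argument of~\cite{BPZ07}.

\begin{lemma}
\label{lem:suitable}
$\vp\notin\Lc(\V)$ if, and only if, some suitable chain refutes $\vp$.
\end{lemma}

\begin{proof}
(``only if'') Take a constant-domain $V$-model refuting $\vp$, where $V\in\V$. Closing a set of individuals under the choice of sequences that approach the values of quantified formulas, we may assume the domain countable. Then the set $U$ of values of formulas with parameters is countable.

Choose a real $w\notin U$ with $\val{\vp}<w<1$. If $\V$ is thin, choose it outside $V$ and put $C=V\cap[0,w]$. If $\V$ is thick, put $C=(U\cap[0,w])\cup\{w\}$; when $\rho<\infty$, choose $w>\varepsilon_V$ and add $V\cap[0,\varepsilon_V]$ to $C$. Then $C$ is suitable. The map from $U$ to $C^+$ that sends values above $w$ to $1$ and fixes the others commutes with the connectives. As $w\notin U$, it also preserves the infima and suprema that are values of formulas. So $C$ refutes $\vp$.

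(``if'') It suffices to embed a suitable $C$ into some $V\in\V$, preserving $0$ and omitting $1$. For thin $\V$ this is the definition of $\K$. If $\rk_V(0)=\infty$, embed $C$ into the perfect kernel of $V\cap[0,1/2]$, whose least element is $0$. In the remaining case, let $h$ witness $[0,c]\preccurlyeq V\cap[0,\varepsilon_V]$, and let $u<u'$ be a jump in $[0,c]$. Use $h$ on $[0,u]$, and embed the rest of $C$ into a perfect subset of the uncountable set $V\cap(\varepsilon_V,1)$.
\end{proof}

\subsection{Elimination of the parameter}

Code countable chains by linear orders on subsets of $\nat$. The relation ``$C$ refutes $\vp$'' is $\Sigma^1_1$, so it remains to control $\K$. The set $\CC$ of codes of complete chains is $\Pi^1_1$. On $\CC$, the relation $\preccurlyeq$ agrees with a $\Sigma^1_1$ relation, because continuity of a map between countable chains is an arithmetical condition. We rely on two known results.

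\begin{theorem}[Beckmann, Goldstern and Preining~\cite{BGP08}]
\label{thr:wqo}
The relation $\preccurlyeq$ is a well-quasi-order on $\CC$.
\end{theorem}

They prove this for strictly increasing continuous maps between countable closed sets of reals labelled by a better-quasi-order. Every member of $\CC$ is isomorphic to a compact set of reals, and a label marks its least element. It follows that there is no infinite strictly decreasing sequence of downward closed subsets of $\CC$. It also follows that every $\mathcal Y\subseteq\CC$ has a {\em finite basis}: a finite subset such that each member of $\mathcal Y$ lies above one of its elements.

\begin{theorem}[Harrington]
\label{thr:silver}
If a $\Delta^1_1(z)$ equivalence relation on $2^\nat$ has countably many classes, then every point belongs to a $\Delta^1_1(z)$ set contained in its class.
\end{theorem}

This is what Harrington's proof of Silver's theorem establishes; see~\cite[Section~30]{Miller95}. To apply it, we need a second description of $\preccurlyeq$.

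\begin{lemma}
\label{lem:inductive}
On $\CC$, the relation $\preccurlyeq$ agrees with a $\Pi^1_1$ relation.
\end{lemma}

\begin{proof}
Fix $X,Y\in\CC$. For intervals $I$ of $X$ and $J$ of $Y$, write $I\sqsubseteq J$ if there is an embedding of $I$ into $J$ that sends $\min X$, if it belongs to $I$, to $\min Y$. Let $\mathcal R$ be the least set of pairs of intervals closed under the following rules.
\begin{itemize}
\item[(R1)] If $I$ is the union of intervals $I_1<I_2$, if $J$ contains intervals $J_1<J_2$, and if $(I_1,J_1),(I_2,J_2)\in\mathcal R$, then $(I,J)\in\mathcal R$.
\item[(R2)] Let $a\in I$ and $b\in J$, with $b=\min Y$ if $a=\min X$. Then $(I,J)\in\mathcal R$ provided the following condition and its mirror image hold. Either $a=\min I$; or $b$ is a limit from the left in $J$ and, for every interval $I'\subseteq I$ below $a$ and every $b'<b$ in $J$, there is an interval $J'\subseteq(b',b)$ with $(I',J')\in\mathcal R$.
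\end{itemize}
Both rules are unaffected by enlarging $J$. As the least fixed point of a positive arithmetical operator, $\mathcal R$ is $\Pi^1_1$, uniformly in $X$ and $Y$. Since $X\preccurlyeq Y$ means $X\sqsubseteq Y$, it suffices to show that $\mathcal R$ coincides with $\sqsubseteq$.

The relation $\sqsubseteq$ is closed under (R1), as $I_1$ and $I_2$ are separated by a jump. Consider (R2). The part of $I$ below $a$ is empty, or an interval, or can be cut at jumps into intervals $I_0<I_1<\cdots$ converging to $a$. Embed these one after another into disjoint intervals of $J$ below $b$, converging to $b$ if there are infinitely many. Do the same on the right, and send $a$ to $b$. The result witnesses $I\sqsubseteq J$. Thus $\mathcal R$ is contained in $\sqsubseteq$.

For the converse, let $\nu(I)$ be the greatest rank in $X$ of a point of $I$. By compactness it exists, and it is attained on a finite set $F(I)$. Let $h$ witness $I\sqsubseteq J$. We prove $(I,J)\in\mathcal R$ by induction on $\nu(I)$.

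Suppose $a\in F(I)$ is a limit from the left in $I$. Then $b=h(a)$ is a limit from the left in $J$. For $b'<b$, let $\mathcal D(b')$ be the set of members of $\CC$ that embed into an interval contained in $(b',b)$. These sets are downward closed and decrease as $b'$ increases. By Theorem~\ref{thr:wqo}, there is $b_a$ with $h(\min I)\le b_a<b$ such that $\mathcal D(b')=\mathcal D(b_a)$ whenever $b_a\le b'<b$.

Choose pairwise disjoint intervals $I_a\subseteq I$ containing the points $a\in F(I)$, each bounded by jumps or by ends of $I$. We require $h(\min I_a)>b_a$ if $a$ is a limit from the left in $I$, and $\min I_a=a$ otherwise. We make the mirror-image requirement on the right.

Let $I'\subseteq I_a$ be an interval below $a$. It does not contain $\min X$, and $\nu(I')<\nu(I)$. The map $h$ shows that $I'\in\mathcal D(b_a)$. Hence, for every $b'<h(a)$, we have $I'\sqsubseteq J'$ for some interval $J'\subseteq(b',h(a))$, and then $(I',J')\in\mathcal R$ by the inductive hypothesis. The same holds on the right. By (R2),
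\[
\big(I_a,[h(\min I_a),h(\max I_a)]\big)\in\mathcal R.
\]
The rest of $I$ is a finite union of disjoint intervals $I''$ with $\nu(I'')<\nu(I)$. For each of them, $(I'',[h(\min I''),h(\max I'')])\in\mathcal R$ by the inductive hypothesis. Now (R1) yields $(I,J)\in\mathcal R$.
\end{proof}

\begin{lemma}
\label{lem:definable}
Let $\K\subseteq\CC$ be downward closed, and let $\alpha$ be an ordinal recursive in $z$. If all points of members of $\K$ have rank less than $\alpha$, then $\K$ is $\Sigma^1_1(z)$.
\end{lemma}

\begin{proof}
Let $\X_0$ be the set of codes of chains with endpoints for which one can assign to every interval $I$ an ordinal $\nu(I)<\alpha$ and a finite set $F(I)$, so that $\nu(I')<\nu(I)$ for every interval $I'\subseteq I\setminus F(I)$. This set is $\Sigma^1_1(z)$. The assignment used in the previous proof shows that $\K\subseteq\X_0$.

Moreover, $\X_0\subseteq\CC$. Otherwise some member of $\X_0$ has a cut whose lower part has no greatest element and whose upper part has no least element. Take an interval $I$ that meets both parts, with $\nu(I)$ least. It can be shrunk so as to avoid $F(I)$ and still meet both parts, a contradiction.

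By $\Sigma^1_1$-separation, there is a $\Delta^1_1(z)$ set $\X$ with $\X_0\subseteq\X\subseteq\CC$. By Lemma~\ref{lem:inductive}, the restriction of $\preccurlyeq$ to $\X$ is $\Delta^1_1(z)$. Call $X$ and $Y$ equivalent if $X\preccurlyeq Y\preccurlyeq X$. The strict part of $\preccurlyeq$ on $\X$ is Borel and well-founded, so it has countable height, by the boundedness theorem. Inequivalent chains of equal height are incomparable, so only finitely many classes have any given height. Thus $\X$ has countably many classes.

Treat the complement of $\X$ as one more class and apply Theorem~\ref{thr:silver}. Let $Z_1,\dots,Z_n$ be a finite basis of $\X\setminus\K$, and let $\mathcal H_i\subseteq\X$ be a non-empty $\Delta^1_1(z)$ set of chains equivalent to $Z_i$. Then
\[
X\in\K\iff X\in\X\text{ and, for each $i$, there is $Z\in\mathcal H_i$ with $Z\not\preccurlyeq X$}.
\]
The right-hand side is $\Sigma^1_1(z)$.
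\end{proof}

For embeddings that need not be continuous, related effectivity results were obtained by Montalb\'an~\cite{Mon05} by a different method.

When the ranks are large, we replace $\K$ by a definable class that refutes the same sentences.

\begin{lemma}
\label{lem:pi12}
If $\rho<\infty$, then $\Lc(\V)$ is $\Pi^1_2$.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_n$ be a finite basis, possibly empty, of the set of $\Delta^1_2$ codes in $\CC\setminus\K$. Put
\[
\K'=\{X\in\CC:Z_i\not\preccurlyeq X\text{ for all }i\}.
\]
Then $\K\subseteq\K'$, and the two sets have the same $\Delta^1_2$ members. The set $\K'$ is $\Pi^1_1$ in the $Z_i$, and hence $\Sigma^1_2$.

Let $\mathcal M_\vp$ be the set of codes of chains that refute $\vp$ and are suitable when $\K'$ is used in place of $\K$. It is $\Sigma^1_2$, uniformly in $\vp$. If $\vp\notin\Lc(\V)$, then $\mathcal M_\vp\ne\varnothing$, by Lemma~\ref{lem:suitable}. Conversely, if $\mathcal M_\vp\ne\varnothing$, then it has a $\Delta^1_2$ member $C$. The intervals of $C$ are $\Delta^1_2$ as well, so $C$ is suitable in the original sense, and $\vp\notin\Lc(\V)$. Thus the complement of $\Lc(\V)$ is $\Sigma^1_2$.
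\end{proof}

\subsection{The classification}

\begin{theorem}
\label{thr:main}
Let $\V$ be a family---for instance, a single G\"odel set, or the set $V_W$ of a countable linear frame $W$---and let $L$ be $\Le(\V)$ or $\Lc(\V)$. Exactly one of the following holds.
\begin{itemize}
\item[\textup{(I)}] $\V$ is bounded, or is thick with $\rho\in\{0,\infty\}$. Then $L$ is $\Sigma^0_1$-complete. If $\V$ is unbounded, so is the minimal fragment of $L$.
\item[\textup{(II)}] $\V$ is thin and unbounded, and $\rho=0$. Then $L$ is $\Pi^0_2$-complete and its minimal fragment is $\Pi^0_1$-complete.
\item[\textup{(III)}] $0<\rho<\ck$. Then $L$ and its minimal fragment are $\Pi^1_1$-complete.
\item[\textup{(IV)}] $\ck\le\rho<\delta^1_2$. Then $L$ and its minimal fragment are in $\Delta^1_2$ and are both $\Sigma^1_1$-hard and $\Pi^1_1$-hard.
\item[\textup{(V)}] $\delta^1_2\le\rho<\infty$. Then $L$ and its minimal fragment are $\Pi^1_2$-complete.
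\end{itemize}
\end{theorem}

\begin{proof}
In (III)--(V), the lower bounds are Theorems~\ref{thr:pi11} and~\ref{thr:high}. If $\rho$ is recursive in $z$, then $\Lc(\V)$ is $\Pi^1_1(z)$, by Lemmas~\ref{lem:suitable} and~\ref{lem:definable} with $\alpha=\rho+1$. We can take $z$ recursive in (III). In (IV) we can take it $\Delta^1_2$, and then $\Pi^1_1(z)\subseteq\Delta^1_2$. The upper bound in (V) is Lemma~\ref{lem:pi12}.

A model over $C^+$ witnessing that $C$ refutes $\vp$ is described by a two-sorted first-order sentence computable from $\vp$. In (I), suitability is also first-order: it bounds the size of $C$, or says that $0$ has an immediate successor, or is vacuous. So non-membership in $\Lc(\V)$ reduces to classical satisfiability, and $L$ is $\Sigma^0_1$. It is $\Sigma^0_1$-hard by the negative translation of classical logic. For the fragment, use Lemma~\ref{lem:insep}.

In (II), the suitable chains are the finite ones. Refutability by a chain of a given finite size is $\Pi^0_1$, so $L$ is $\Pi^0_2$. For monadic sentences it is decidable, as individuals at which all letters take the same values can be identified. So the minimal fragment is $\Pi^0_1$, and Lemma~\ref{lem:insep} applies.

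It remains to prove $\Pi^0_2$-hardness in (II), which for constant domains is due to H\'ajek~\cite{Hajek05}. Let $\eta_e(x)$ be a $\Sigma_1$ definition of the $e$th recursively enumerable set $M_e$. Let $\chi_e$, written with $\neg$, $\con$ and $\forall$, be the conjunction of a relational version of Robinson arithmetic, with a congruence $\approx$ for equality, and of
\[
\forall x\forall y\,\big(\eta_e(x)\con\eta_e(y)\con H(x,y)\imp x\approx y\big).
\]
Take a proposition letter $q$. Form $\chi^q_e$ by replacing every atom $\xi$ with $(\xi\imp q)\imp q$ and every $\neg\psi$ with $\psi\imp q$, and then $H(x,y)$ with $P(x)\lra P(y)$.

Suppose a $V$-model, with $V\in\V$, refutes $\chi_e^q\imp q$, and let $v=\val{q}<1$. As in Lemma~\ref{lem:good}, the individuals with $E(a)>v$ form a classical model of $\chi_e$, in which an atom is true if its value exceeds $v$. Since $V\cap[0,v]$ is finite, $H$ is an equivalence relation with finitely many classes. The numerals of the members of $M_e$ satisfy $\eta_e$, so $M_e$ is finite. Conversely, if $M_e$ is finite, take the standard model of arithmetic and a sufficiently large $V\in\V$, and let $P$ have distinct values below $\val{q}<1$ on $M_e$. This refutes $\chi_e^q\imp q$. So the $\Pi^0_2$-complete set $\{e:M_e\text{ is infinite}\}$ reduces to $L$.
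\end{proof}

The upper bound in (IV) cannot be lowered for the case as a whole.

\begin{corollary}
\label{cor:cofinal}
Every $\Delta^1_2$ set $M\subseteq\nat$ reduces to the minimal fragment of a logic that falls under~\textup{(IV)}.
\end{corollary}

\begin{proof}
Put the complement of $M$ in normal form. The sequences $(z_n)$ such that $\prec_{n,z_n}$ is a well-order for all $n\notin M$ form a non-empty $\Sigma^1_2$ set, so one of them is $\Delta^1_2$. The sum of the corresponding well-orders is $\Delta^1_2$, so their types are bounded below $\delta^1_2$. Apply Lemma~\ref{lem:wo} to a G\"odel set with a sufficiently large $\rho<\delta^1_2$.
\end{proof}

\section{Decidable fragments}
\label{sec:dec}

We now show that the minimal fragments deserve their name. One-variable fragments over countable linear frames were studied, with complexity bounds, by Caicedo, Metcalfe, Rodr\'iguez and Tuyt~\cite{CMRT22}. We include them because the same argument covers them.

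\begin{lemma}
\label{lem:decidable}
For every family $\V$, membership in $\Lc(\V)$ is decidable for sentences with one variable, and for sentences with one monadic letter and any number of proposition letters and variables.
\end{lemma}

\begin{proof}
We first compute from such a sentence $\vp$ a monadic second-order sentence $\mu_\vp$ that holds in a countable chain $C$ exactly when $C$ has endpoints and refutes $\vp$. With one monadic letter $P$, an individual can be identified with its value under $P$. So $\mu_\vp$ quantifies over a non-empty subset of $C^+$ and over the values of the proposition letters, and describes the evaluation of $\vp$.

With one variable, an individual can be identified with the tuple of values of the atoms of $\vp$, and all quantified subformulas are closed. Guess the values of these subformulas and of the proposition letters. Take as the domain all tuples at which $\psi$ is at least the value guessed for $\forall x\,\psi$, and at most the value guessed for $\exists x\,\psi$, for all such subformulas. Require that the domain be non-empty and that the guessed values be the correct infima and suprema. Any refuting model can be enlarged to one of this form, and the condition is first-order.

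Satisfiability of monadic second-order sentences in countable chains is decidable~\cite{Rabin69}. By Lemma~\ref{lem:suitable}, this settles the case $\rho=\infty$.

Let $\rho<\infty$. Call a chain {\em regular\/} if it is built from one-point chains by binary sums and multiplication by $\omega$ and $\omega^*$. Write $\equiv_d$ for monadic second-order equivalence up to quantifier depth $d$. Sums of chains preserve $\equiv_d$, and by Hausdorff's and Ramsey's theorems every countable scattered chain is $\equiv_d$-equivalent to a regular one~\cite{Lauchli68,Shelah75}. Moreover, each regular chain is defined up to isomorphism by a monadic second-order sentence. This follows by induction, since a partition into finitely many, $\omega$ or $\omega^*$ convex pieces is coded by the union of alternate pieces.

Let $Z_1,\dots,Z_n$ be a finite basis of the set of regular chains in $\CC\setminus\K$, and define $\K'$ from it as in Lemma~\ref{lem:pi12}. Then $\K\subseteq\K'$, and the two classes have the same regular members. The class $\K'$ is monadic second-order definable: it consists of the complete chains with no closed subset that contains the least element and is isomorphic to some $Z_i$.

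We can therefore decide whether some countable chain satisfies $\mu_\vp$ and is suitable with $\K'$ in place of $\K$. If none does, then $\vp\in\Lc(\V)$. If $C$ does, replace its part that lies in $\K'$, which is $C$ itself or $[0,c]$, by a $\equiv_d$-equivalent regular chain. For large $d$, the result satisfies $\mu_\vp$, and the new part is a regular member of $\K'$, with more than one point if the old part had more than one. So the result is suitable, and $\vp\notin\Lc(\V)$.
\end{proof}

\begin{theorem}
\label{thr:fragments}
Let $\V$ be an unbounded family, $\Sigma$ a recursive set of predicate letters, and $1\le k\le\omega$. Consider sentences over $\Sigma$ with at most $k$ variables.
\begin{itemize}
\item[\textup{(a)}] This fragment of\/ $\Le(\V)$ is decidable if, and only if, $k=1$ or $\Sigma$ contains only proposition letters.
\item[\textup{(b)}] This fragment of\/ $\Lc(\V)$ is decidable if, and only if, $k=1$ or $\Sigma$ contains only proposition letters and at most one monadic letter.
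\end{itemize}
Each undecidable fragment satisfies the lower bounds stated for the minimal fragment in Theorem~\ref{thr:main}.
\end{theorem}

\begin{proof}
Decidability follows from Lemma~\ref{lem:decidable} and~\eqref{eq:rel}. Any letter $R$ of positive arity simulates a monadic letter as $R(x,\dots,x)$. So the only remaining case is that of $\Lc(\V)$ with two variables and one letter $R$ of arity at least two.

In the relativized sentences of~\eqref{eq:rel}, substitute $R(x,\dots,x)$ for $P(x)$ and $\exists y\,R(x,y,\dots,y)$ for $E(x)$, and likewise with $x$ and $y$ interchanged. Substitution preserves validity. All the refutations used in the lower bounds for minimal fragments come from Lemma~\ref{lem:placement}, whose models have more than one individual and satisfy $P<E$. In such a model, let $R(a,\dots,a)=P(a)$, and let $R$ take the value $E(a)$ at all other tuples beginning with $a$. The substituted formulas then define $P$ and $E$, so these refutations are preserved too.
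\end{proof}

\section{Some particular logics}
\label{sec:rest}

For a countable ordinal $\alpha>0$, the set $V_\alpha$ has the reverse order type of $\alpha+1$. Its rank $\rho$ is the greatest $\gamma$ with $\omega^\gamma\le\alpha$. Both $\ck$ and $\delta^1_2$ are fixed points of $\gamma\mapsto\omega^\gamma$. So an infinite $\alpha$ falls under (III) if $\alpha<\ck$, under (IV) if $\ck\le\alpha<\delta^1_2$, and under (V) otherwise. The frame $\omega^*$ falls under (II), and $\rat$ under (I). Thus all five cases occur. In particular, we have an answer to the question of Rybakov and Shkatov.

\begin{corollary}
In the positive language with two variables and one monadic letter, the superintuitionistic logic of $\langle\nat,\le\rangle$ is $\Pi^1_1$-complete, and\/ $\mathbf{QLC}$ is $\Sigma^0_1$-complete.
\end{corollary}

The next corollary sharpens the lower bounds of~\cite{Skv06}.

\begin{corollary}
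The logics of the classes of all well-ordered, all dually well-ordered and all scattered linear frames are $\Pi^1_2$-complete with two variables and one monadic letter, or two monadic letters if domains are constant. The same holds for the modal logics of these classes of reflexive frames.
\end{corollary}

\begin{proof}
Regard a Kripke model as a two-sorted structure. Passing to a countable elementary substructure, we see that each logic is determined by the countable frames of its class. As these form a $\Pi^1_1$ set, the logic is $\Pi^1_2$. A countable scattered chain has only countably many upward closed subsets, so the corresponding G\"odel sets form a thin family, with $\rho=\omega_1$. Theorem~\ref{thr:main} gives the lower bound. The G\"odel translation into the modal language preserves the variables and the letters.
\end{proof}

In the theory of G\"odel logics, a sentence is {\em satisfiable in $V$\/} if it has the value $1$ in some $V$-model with a constant domain.

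\begin{corollary}
Let $V$ be a G\"odel set and $\gamma=\rk_V(0)$. Satisfiability in $V$ is $\Pi^0_1$-complete if $\gamma\in\{0,\infty\}$; it is $\Sigma^1_1$-complete if $0<\gamma<\ck$; it is in $\Delta^1_2$ and hard for $\Sigma^1_1$ and $\Pi^1_1$ if $\ck\le\gamma<\delta^1_2$; and it is $\Sigma^1_2$-complete otherwise.
\end{corollary}

\begin{proof}
If $\val{\vp}>0$, the cut-off argument of Lemma~\ref{lem:suitable}, applied with an arbitrarily small $w<\val{\vp}$, gives a model with $\val{\vp}=1$ and with values in $(V\cap[0,w])\cup\{1\}$. So $\vp$ is satisfiable exactly when $\neg\vp\notin\Lc(V)$, and satisfiability does not change if we add $[1/2,1]$ to $V$. We may thus assume that $V$ is uncountable, so that $\rho=\gamma$. The upper bounds now follow from Theorem~\ref{thr:main}. For the lower bounds, use the negative translation in the first case. In the others, note that $\neg\neg A_\theta\notin\Le(V)$ exactly when $\neg A_\theta^E$ is satisfiable.
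\end{proof}

Finally, our undecidability proof reaches beyond linear frames. Let $\mathbf{QInt}$ be the intuitionistic predicate logic, and $\Le_{\mathrm{fin}}$ the logic of all finite chains with expanding domains.

\begin{theorem}
If\/ $\mathbf{QInt}\subseteq L\subseteq\Le_{\mathrm{fin}}$, then $L$ is undecidable in the positive language with two variables and one monadic letter. This applies to the expanding-domain logic of every class of partially ordered frames containing arbitrarily long chains.
\end{theorem}

\begin{proof}
In view of Lemma~\ref{lem:insep}, it suffices to show that $A'_\theta\in\mathbf{QInt}$ for every unsatisfiable $\theta\in\mathcal G$.

Regard the atoms of $\sigma$ as formed with binary letters, and let $\Pi$ be the universal sentence saying that the comparisons are reflexive and transitive. Since $\sigma$ uses only equalities, a classical model of $\Pi\con\sigma$ would give a comparison structure satisfying $\sigma$: identify equal values and order them arbitrarily. By Lemma~\ref{lem:comparison}, $\Pi\con\sigma$ is inconsistent.

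Take a proposition letter $q$ and let $U(u)$ be $G(u)\lra q$. Define $\psi^\dagger$ in the same way as $\psi^*$ in Section~\ref{sec:functions}, but with $q$ for the falsity $G(x)$ and with $U(u)$ for the guard $S$ of $\forall u$. Up to provable equivalence, $\psi^\dagger$ is a substitution instance of the G\"odel--Gentzen translation of $\psi$ relativized to $U$, with $q$ as falsity. That translation takes classical proofs to proofs in minimal logic, and $\Pi^\dagger$ is provable because implication is reflexive and transitive. Hence $\mathbf{QInt}$ proves $U(x)\con\sigma^\dagger\imp q$.

By induction on $\psi$, it also proves $U(x)\con U(y)\imp(\psi^*\lra\psi^\dagger)$. So it proves $U(x)\con U(y)\con\sigma^*\imp q$. Substituting $G(x)$ for $q$ and generalizing, we obtain $A'_\theta$.

For the last claim, let $w_0<\dots<w_n$ be worlds of a frame. Send each $w\ge w_0$ to the least $i$ with $w\le w_i$, and to $n$ if there is no such $i$. This is a p-morphism of a generated subframe onto the chain with $n+1$ elements. So every sentence valid on the frame is valid on that chain.
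\end{proof}

\section{Discussion}
\label{sec:discussion}

We conclude with three questions that our results leave open.

The first concerns case (IV). Theorem~\ref{thr:main} gives the exact level of these logics in the analytical hierarchy, but not their many-one degrees. By Corollary~\ref{cor:cofinal}, infinitely many degrees occur, since $\Delta^1_2$ is closed under joins and the Turing jump. We do not know whether $\rho$ determines the degree, or whether in this case the minimal fragment always has the same degree as the full logic.

The second concerns classes that contain both countable and uncountable G\"odel sets. The logic of such a class is the intersection of the logics of two families. It is therefore $\Pi^1_2$, and the decidable fragments of Theorem~\ref{thr:fragments} remain decidable. Its exact complexity is less clear, since an uncountable member can make a countable one redundant.

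The third concerns uncountable frames taken one at a time. A countable elementary submodel of a Kripke model over such a frame need not yield a model over the original frame, and Theorem~\ref{thr:wqo} is about countable chains. A classification of their logics would therefore need different methods.

\end{document}
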